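\documentclass[10pt]{amsart}
\usepackage[a4paper,top=3.5cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title[Partially dissipative systems without Lyapunov functionals]{Large time decay for partially dissipative hyperbolic systems without Fourier analysis or Lyapunov functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L45; 35B40}
\keywords{Partially dissipative hyperbolic systems, Kalman rank condition, hypocoercivity, Gram matrix.}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Crin-Barat, Shou and Zuazua on the heat-like decay of linear partially dissipative hyperbolic systems on the real line. It rests on the space-time Gram matrix of $\partial_xU$. Up to errors controlled by the basic energy law, this matrix commutes with the flux matrix and is annihilated by the damping matrix. Under the Kalman rank condition, only the zero matrix has both properties, and the decay follows. The proof requires no Fourier transform, no compensating matrix, no corrector terms and no small parameters. Faster rates for data in weighted spaces are deduced from it.
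\end{abstract}

\maketitle

\section{Introduction}

\subsection{Presentation of the model}
We consider the Cauchy problem
\begin{equation}\label{sys}
\partial_tU+A\partial_xU=-BU,\qquad U(x,0)=U_0(x),\qquad (x,t)\in\R\times\R_+,
\end{equation}
for an unknown $U(x,t)\in\R^n$. The matrices $A$ and $B$ are real, constant and symmetric, and
\begin{equation}\label{BD}
B=\begin{pmatrix}0&0\\0&D\end{pmatrix},
\end{equation}
where $D$ is a positive definite matrix of size $n_2$, with $1\le n_2<n$. Accordingly, we write $U=(U_1,U_2)$ and $U_0=(U_{1,0},U_{2,0})$. Only $U_2$ is damped directly. The coupling between the components is expressed by the \emph{Kalman rank condition}
\begin{equation}\label{K}
\operatorname{rank}\mathcal K=n,\qquad \mathcal K:=(B,AB,\dots,A^{n-1}B).
\end{equation}
The basic example is the linearized Euler system with friction,
\begin{equation}\label{euler}
\partial_t\rho+\partial_xu=0,\qquad \partial_tu+\partial_x\rho=-u.
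\end{equation}

\subsection{Aims of the paper}
Crin-Barat, Shou and Zuazua \cite[Theorem 2.1]{CSZ} proved, working only in the physical space, that $U_2$ and $\partial_xU$ decay like $t^{-1/2}$ in $L^2$ whenever $U_0\in H^1$ and \eqref{K} holds. Our purpose is to prove this theorem, under the same hypotheses and also in the physical space, by a simpler argument. The whole proof is in Section \ref{sec:proof}. Apart from the standard solvability of \eqref{sys}, it uses only integration by parts, the Cauchy--Schwarz inequality and the equivalence of norms in finite dimension.

\subsection{Existing stability results}\label{sec:existing}
The energy law for \eqref{sys} controls the time integrals of $\|BU\|_{L^2}^2$ and $\|B\partial_xU\|_{L^2}^2$. The difficulty is to control that of $\|\partial_xU\|_{L^2}^2$. Two constructions are commonly used for this.

The first is due to Kawashima, Shizuta and Umeda \cite{UKS,SK}. One looks for a \emph{compensating matrix}, namely a skew-symmetric $K$ such that the symmetric part of $KA+B$ is positive definite. Humpherys \cite{Hum} (see also \cite{APV}) gave the formula
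\[
K=\sum_{i\ne j}\frac{\pi_iB\pi_j}{\lambda_i-\lambda_j},
\]
up to normalization, where $\lambda_i$ and $\pi_i$ are the distinct eigenvalues and the eigenprojections of $A$. One converts \eqref{K} into a condition on eigenvectors, computes the commutator of $A$ and $K$, and checks that $\sum_i\pi_iB\pi_i$ is positive definite. A small multiple of $(KU,\partial_xU)_{L^2}$ is then added to the energy. In one dimension this needs no Fourier transform (compare \cite{HN}), and it is the shortest earlier route that we know.

The second is the hyperbolic hypocoercivity of Beauchard and Zuazua \cite{BZ}, which uses \eqref{K} directly. It was transferred to the physical space in \cite{CSZ} through the functional
\[
\|U\|_{H^1}^2+\eta_0t\|\partial_xU\|_{L^2}^2+\sum_{k=1}^{n-1}\varepsilon_k\bigl(BA^{k-1}U,BA^k\partial_xU\bigr)_{L^2}.
\]
Its derivative contains several families of remainders. They are absorbed by means of the Cayley--Hamilton theorem and a system of inequalities between the $\varepsilon_k$, and the decay of $U_2$ then comes from Gr\"onwall's lemma. Recent developments, based on frequency or modal decompositions, include \cite{CSZhu,RG}.

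The proof below dispenses with both constructions. In their place it uses the identity $BA^kG=BGA^k$, valid for any matrix $G$ that commutes with $A$.

\subsection{Outline of the paper}
Section \ref{sec:main} contains the statements, the idea of the proof and the sources of its ingredients. The main theorem is proved in Section \ref{sec:proof}. Section \ref{sec:weighted} derives from it faster rates for weighted data, and Section \ref{sec:ext} discusses extensions.

\section{Main results and methodology}\label{sec:main}

Throughout, $|\cdot|$ is the Euclidean norm of a vector or the Frobenius norm of a matrix. The letter $C$ denotes constants that depend only on $A$ and $B$, and also on $\mu$ when this exponent is present.

We take for granted the standard existence theory for symmetric hyperbolic systems with constant coefficients \cite{BGS}. The system \eqref{sys} generates a contraction semigroup $S(t)$ on $L^2$ that commutes with $\partial_x$. If $U_0\in H^1$, the solution $U(t)=S(t)U_0$ lies in $C(\R_+;H^1)\cap C^1(\R_+;L^2)$. If $U_0\in C_c^\infty$, it is smooth and has bounded support on each strip $\R\times[0,T]$.

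\subsection{Natural time-decay rates}

\begin{theorem}\label{thm1}
Let $A$ and $B$ be symmetric matrices satisfying \eqref{BD} and \eqref{K}, and let $U_0\in H^1$. Then the solution of \eqref{sys} satisfies, for all $t\ge0$,
\begin{equation}\label{decay}
\|U_2(t)\|_{L^2}+\|\partial_xU(t)\|_{L^2}+\|\partial_tU(t)\|_{L^2}\le C(1+t)^{-\frac12}\|U_0\|_{H^1}.
\end{equation}
\end{theorem}

This is \cite[Theorem 2.1]{CSZ}. We have added the term $\partial_tU$, which the equation bounds by the other two.

\medskip
\textit{Strategy of proof of Theorem \ref{thm1}.} The norms of $\partial_xU$ and $\partial_tU$ are nonincreasing, so it is enough to show that they are square integrable in time. We estimate the whole matrix
\[
G=\int_0^T\!\!\int_\R\partial_xU\,(\partial_xU)^\top\,dx\,dt,
\]
whose trace is the integral we need. The dissipation controls $BG$. Integration by parts shows that $\iint\partial_tU(\partial_xU)^\top$ is symmetric up to boundary terms, and by the equation this controls $AG-GA$. By \eqref{K}, these two quantities together control $G$.

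\begin{remark}[On the origin of the ingredients]\label{rem:origin}\hfill
\begin{itemize}
\item For \eqref{euler}, the commutator $AG-GA$ reduces to $\iint(|\partial_xu|^2-|\partial_x\rho|^2)$. Our estimate is then the classical equipartition of energy for the damped wave equation. The passage from monotonicity and integrability to decay is classical too.
\item The identity \eqref{jac} says that a Jacobian is a divergence, as in compensated compactness \cite{Mur}. Collecting quadratic quantities in a matrix subject to algebraic constraints is reminiscent of H-measures and microlocal defect measures \cite{Tar,Ger}. Time integration replaces a modified energy also in the kinetic theory of \cite{AAMN}.
\item The argument of Lemma \ref{lem:alg} is familiar in linear control theory, where it shows that the similarity between two minimal realizations is unique \cite{Son}.
\item The closest earlier argument is that of \cite{SK,Hum}, to which ours is dual. By transposition, Lemma \ref{lem:alg} says that $\mathrm{Id}=AK-KA+BL$ for some matrices $K$ and $L$. A suitable multiple of the skew-symmetric part of $K$ is then a compensating matrix. The gain is that injectivity takes one line to check, and $K$ is never needed.
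\end{itemize}
We have not found the resulting proof in the literature.
\end{remark}

\subsection{Enhanced decay rates in weighted spaces}
The next statement follows from Theorem \ref{thm1} and plays no role in its proof.

\begin{theorem}\label{thm2}
Under the hypotheses of Theorem \ref{thm1}, let $0<\mu\le1$ with $\mu\ne\frac12$, and suppose that
\[
X_0:=\|U_0\|_{H^1}+\||x|^\mu U_{1,0}\|_{L^2}<\infty.
\]
If $\mu>\frac12$, suppose also that $\int_\R U_{1,0}\,dx=0$. Then, for all $t\ge0$,
\begin{equation}\label{decay2}
\|U(t)\|_{L^2}\le C(1+t)^{-\frac\mu2}X_0,\qquad
\|U_2(t)\|_{L^2}+\|\partial_xU(t)\|_{L^2}\le C(1+t)^{-\frac\mu2-\frac12}X_0.
\end{equation}
\end{theorem}

\begin{remark}\hfill
\begin{itemize}
\item These are the rates of \cite[Theorem 2.2]{CSZ}. Here we need no weight on $U_{2,0}$, and the upper left block of $A$ need not vanish.
\item The zero-mass condition is not listed in the arXiv version of \cite{CSZ}. It is implicit in the proof there, which takes the primitive of $U_{1,0}$ to be in $L^2$. It cannot be dropped, as shown in Remark \ref{rem:mass}.
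\item We make no claim about $\mu=\frac12$, nor about the parabolic profile and the nonlinear systems also studied in \cite{CSZ}.
\end{itemize}
\end{remark}

\section{Proof of Theorem \ref{thm1}}\label{sec:proof}

For fixed $t$, both sides of \eqref{decay} are continuous functions of $U_0\in H^1$. We may therefore assume that $U_0\in C_c^\infty$. Set $M:=\|U_0\|_{H^1}$.

\subsection{Energy estimates}
Let $V$ be any of $U$, $\partial_xU$ and $\partial_tU$. Then $V$ solves the equation in \eqref{sys}, and $\|V(0)\|_{L^2}\le CM$. Since $A$ is symmetric,
\[
\frac{d}{dt}\|V\|_{L^2}^2+2(BV,V)_{L^2}=0.
\]
Since $B$ is symmetric and nonnegative, $|Bv|^2\le|B|\,\langle Bv,v\rangle$ for $v\in\R^n$. Hence
\begin{equation}\label{energy}
t\mapsto\|V(t)\|_{L^2}\ \text{ is nonincreasing}\qquad\text{and}\qquad\int_0^\infty\|BV(t)\|_{L^2}^2\,dt\le CM^2.
\end{equation}

\subsection{Estimation of the Gram matrix}
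The rank condition enters only through the following lemma.

\begin{lemma}\label{lem:alg}
Every $G\in\R^{n\times n}$ satisfies $|G|\le C\bigl(|AG-GA|+|BG|\bigr)$.
\end{lemma}

\begin{proof}
If $AG=GA$ and $BG=0$, then $BA^kG=BGA^k=0$ for all $k\ge0$. Thus $\mathcal K^\top G=0$, and $G=0$ by \eqref{K}. The seminorm $G\mapsto|AG-GA|+|BG|$ is therefore a norm, and all norms on $\R^{n\times n}$ are equivalent.
\end{proof}

Fix $T>0$ and let $\|\cdot\|_T$ be the norm of $L^2(\R\times(0,T))$. For $\R^n$-valued functions $f$ and $g$, define the matrix
\[
\Gamma(f,g):=\int_0^T\!\!\int_\R f\,g^\top dx\,dt,\qquad\text{so that}\qquad|\Gamma(f,g)|\le\|f\|_T\|g\|_T.
\]
Put $G:=\Gamma(\partial_xU,\partial_xU)$ and $X:=\|\partial_xU\|_T<\infty$. By \eqref{energy},
\begin{equation}\label{BG}
|BG|=|\Gamma(B\partial_xU,\partial_xU)|\le CMX.
\end{equation}
Next, integrate over $\R\times(0,T)$ the identity
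\begin{equation}\label{jac}
\partial_tU(\partial_xU)^\top-\partial_xU(\partial_tU)^\top=\partial_t\bigl(U(\partial_xU)^\top\bigr)-\partial_x\bigl(U(\partial_tU)^\top\bigr).
\end{equation}
Substituting $\partial_tU=-A\partial_xU-BU$ on the left and using $A^\top=A$, we find
\begin{equation}\label{comm}
AG-GA=\Gamma(\partial_xU,BU)-\Gamma(BU,\partial_xU)-\Bigl[\int_\R U(\partial_xU)^\top dx\Bigr]_{t=0}^{t=T}.
\end{equation}
By \eqref{energy}, $\|BU\|_T\le CM$ and $\|U(t)\|_{L^2}\|\partial_xU(t)\|_{L^2}\le M^2$. Consequently,
\begin{equation}\label{AG}
|AG-GA|\le CMX+2M^2.
\end{equation}
Lemma \ref{lem:alg}, \eqref{BG} and \eqref{AG} give
\[
X^2=\operatorname{tr}G\le\sqrt n\,|G|\le C(MX+M^2).
\]
Therefore
\begin{equation}\label{key}
\|\partial_xU\|_T=X\le CM,
\end{equation}
with $C$ independent of $T$.

\subsection{Decay of the solution}
Let $E(t):=\|\partial_xU(t)\|_{L^2}^2+\|\partial_tU(t)\|_{L^2}^2$. By \eqref{energy}, $E$ is nonincreasing and $E(0)\le CM^2$. Since $\partial_tU=-A\partial_xU-BU$, the bounds \eqref{energy} and \eqref{key} give $\int_0^TE\,dt\le CM^2$. Hence, for every $T>0$,
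\[
(1+T)E(T)\le E(0)+\int_0^TE(t)\,dt\le CM^2.
\]
Finally, $D$ is invertible, so $|U_2|\le C|BU|=C|\partial_tU+A\partial_xU|$ and $\|U_2(T)\|_{L^2}^2\le CE(T)$. This proves \eqref{decay}. \qed

\section{Faster time-decay rates: Proof of Theorem \ref{thm2}}\label{sec:weighted}

For $Z\in H^1$ we have $S(t)\partial_xZ=\partial_xS(t)Z$ and $S(t)BZ=-\partial_tS(t)Z-\partial_xS(t)AZ$. Fix $t\ge0$ and set $R:=(1+t)^{1/2}$. Theorem \ref{thm1} yields
\begin{equation}\label{fast}
\|S(t)\partial_xZ\|_{L^2}+\|S(t)BZ\|_{L^2}\le CR^{-1}\|Z\|_{H^1}.
\end{equation}
Write $U_0=f+BZ$, with $f:=(U_{1,0},0)$ and $Z:=(0,D^{-1}U_{2,0})$. As in \cite{CSZ}, we treat $f$ through a primitive and Hardy's inequality, but we first truncate at the scale $R$.

\smallbreak
\noindent$\bullet$ \emph{Step 1: Splitting of $f$.} Let $m:=\int_{-R}^Rf\,dx$. If $\mu<\frac12$, apply the Cauchy--Schwarz inequality with weight $|x|^\mu$ to this integral. If $\mu>\frac12$, apply it to $m=-\int_{|x|>R}f\,dx$. In both cases, $|m|\le CR^{\frac12-\mu}X_0$. Define
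\[
h:=\Bigl(f-\frac m{2R}\Bigr)\mathbf 1_{[-R,R]},\qquad W(x):=\int_{-\infty}^xh(y)\,dy.
\]
Then $\|h\|_{L^2}\le\|f\|_{L^2}\le X_0$ and, since $0<\mu\le1$,
\[
\|f-h\|_{L^2}+R^{-1}\|xh\|_{L^2}\le2R^{-\mu}\||x|^\mu f\|_{L^2}+2(2R)^{-\frac12}|m|\le CR^{-\mu}X_0.
\]
As $h$ has zero integral, $W$ belongs to $H^1$ and vanishes outside $[-R,R]$. The identity $\int|W|^2=-2\int x\langle W,h\rangle$ gives Hardy's inequality $\|W\|_{L^2}\le2\|xh\|_{L^2}$. Thus $\|W\|_{H^1}\le CR^{1-\mu}X_0$.

\smallbreak
\noindent$\bullet$ \emph{Step 2: Decay estimates.} We have $U_0=(f-h)+\partial_xW+BZ$. Since $S(t)$ is a contraction on $L^2$, \eqref{fast} gives
\[
\|U(t)\|_{L^2}\le\|f-h\|_{L^2}+CR^{-1}\bigl(\|W\|_{H^1}+\|Z\|_{H^1}\bigr)\le CR^{-\mu}X_0.
\]
This is the first estimate in \eqref{decay2}. Together with \eqref{decay}, it implies $\|U(t/2)\|_{H^1}\le C(1+t)^{-\mu/2}X_0$. Applying Theorem \ref{thm1} for a time $t/2$ to the datum $U(t/2)$ gives the second estimate. \qed

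\begin{remark}[On the zero-mass condition]\label{rem:mass}
Let $(\rho,u)$ solve \eqref{euler} with data in $C_c^\infty$, and suppose that $\|\rho(t)\|_{L^2}=O((1+t)^{-\mu/2})$ for some $\frac12<\mu\le1$. For $\psi\in C_c^\infty(\R)$,
\[
\frac d{dt}\int_\R(\rho\psi+u\psi')\,dx=\int_\R\rho\psi''\,dx.
\]
Take $\psi(x)=\chi(x/\sqrt T)$ with $\chi(0)=1$, and integrate over $(0,T)$. The $L^2$ norms of $\psi$, $\psi'$ and $\psi''$ are of order $T^{1/4}$, $T^{-1/4}$ and $T^{-3/4}$, and $u$ is bounded in $L^2$. Hence $\int\rho_0\psi\,dx=O(T^{\frac14-\frac\mu2})$. Letting $T\to\infty$, we obtain $\int\rho_0\,dx=0$.
\end{remark}

\section{Extensions and open problems}\label{sec:ext}

\begin{enumerate}
\item[1.] \emph{Source terms.} The derivation of \eqref{comm} does not use the form of the right-hand side of \eqref{sys}. Let $V$ be any smooth function with bounded support in $\R\times[0,T]$. Repeating the computation with $\partial_tV+A\partial_xV$ in place of $-BU$ gives
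\[
\|\partial_xV\|_T^2\le C\Bigl(\|\partial_tV+A\partial_xV\|_T^2+\|B\partial_xV\|_T^2+\sup_{[0,T]}\|V\|_{L^2}\|\partial_xV\|_{L^2}\Bigr),
\]
with $C$ independent of $T$. This is the form suited to nonlinear perturbations.

\item[2.] \emph{Multi-dimensional setting.} For $\partial_tU+\sum_jA^j\partial_jU=-BU$, the same computation controls $BG_{jk}$ and $\sum_j(A^jG_{jk}-G_{jk}A^j)$, where $G_{jk}:=\Gamma(\partial_jU,\partial_kU)$. We do not know how to bound the $G_{jk}$ from these quantities using only the rank condition in each direction. The multi-dimensional question raised in \cite[Section 8]{CSZ} is therefore not settled here.
\end{enumerate}

\end{document}
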